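# The discrete hedging error of vanilla options: Edgeworth expansion and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine in two directions the central limit theorem for the discretization error of the Itô integral replicating a payoff with kinks, such as a call or a put, in a local volatility model. First, we prove an Edgeworth expansion in total variation. It contains a new explicit term living on the scale $\sqrt{\log n}$, so that no expansion in powers of $n^{-1/2}$ exists for a call. Second, we identify the large deviations. A fixed loss has probability $\exp\{-(c+o(1))n^{2/3}\}$ with an explicit $c$, while the gains on a convex payoff have the usual speed $n$.

## 1. Introduction

In a complete market the payoff of an option is a constant plus an Itô integral. A seller who trades only at the times $k/n$ receives a Riemann sum instead of this integral, and the difference is his loss. To measure his risk he needs its distribution, both in the center and in the tails.

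The limit distribution is known. Following Rootzén [17], it was shown by Bertsimas, Kogan and Lo [3], Gobet and Temam [11], Hayashi and Mykland [12] and Geiss and Toivola [10] that $\sqrt n$ times the error is asymptotically mixed normal. See Geiss and Gobet [9] for a survey, including $L^2$ estimates.

Alòs and Fukasawa [1] point out that neither of the two classical refinements, Edgeworth expansions and large deviations, applies directly to a mixed normal limit. They obtain an explicit first order expansion for smooth test functions. A general theory of such expansions is due to Yoshida [20] and Nualart and Yoshida [14], with applications in [15, 16, 21]. The explicit results require weights that are regular up to the terminal time. In the hedging problem this holds for smooth payoffs, and it fails for a call or a put held to maturity. Indeed, one of the coefficients in [1] involves the time integral of the cube of the gamma, which has infinite expectation for a call.

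For the tails, Geiss [8] obtained upper bounds from weighted BMO estimates. Large deviations are known for quadratic variations [5] and have been studied for the error of the Euler scheme [13]. Dolinsky [6, 7] recently proved scaling limits of large deviation type for discretized and delayed Brownian integrals. To our knowledge, neither a sharp Berry–Esseen bound nor the exact tail exponent was known for the hedging loss of a call, even under the Black–Scholes model.

The aim of this paper is to give both refinements for payoffs with kinks. Both take an unexpected form.

* The total variation distance to the limit is $O(n^{-1/2})$. After the first Edgeworth correction, the remainder for a call has the exact order $(n\log n)^{-1/2}$, and we compute it.
* The loss has large deviations at the speed $n^{2/3}$, with an explicit rate function. The rate is attained by paths that cross the strike at every step during a final period of order $n^{1/3}$ steps.

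We use the telescoping argument of Talay and Tubaro [19] and Doeblin's splitting, which is a familiar tool for total variation estimates; see Bally and Caramellino [2]. The new ingredients are an analysis of the variance accumulated near a strike over all time scales, and a sharp pathwise inequality for the hedging loss (Lemma 7.2).

## 2. Heat kernel and Fourier calculus

In this section we collect the tools used throughout. Let $\phi(x,t)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and define the Hermite polynomials by $H_l\phi=(-\partial_x)^l\phi$. The letters $C,c$ denote positive constants that do not depend on $n$, time or space, and may change from line to line.

Let $dX=b(X)dt+dW$ with $b\in C_b^\infty(\mathbb R)$. Denote its semigroup by $P_t$ and its transition density by $p_t$, and put $q=(b^2+b')/2$. The law of $X$ on $[0,t]$ has the density
$$\exp\Big\{\int_{X_0}^{X_t}b(y)dy-\int_0^tq(X_r)dr\Big\}\tag{2.1}$$
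with respect to the Wiener measure. Conditioning on the end point gives the well-known formula (see [4])
$$E_x[\Phi(X)]=\int\phi(y-x,t)\,e^{\int_x^yb}\,E\big[\Phi(Y)e^{-\int_0^tq(Y_r)dr}\big]dy,\tag{2.2}$$
where $Y_r=x+\frac rt(y-x)+B^\circ_r$ and $B^\circ$ is a Brownian bridge on $[0,t]$. In particular, for $t\le1$ and $l\ge0$,
$$p_t(x,y)=\phi(y-x,t)\exp\Big\{\int_x^yb-tq(x)+O(t|y-x|+t^{3/2})\Big\},\tag{2.3}$$
$$|\partial_x^l\{p_t(x,y)-\phi(y-x,t)\}|\le C_l\,t^{(1-l)/2}\phi(y-x,2t).\tag{2.4}$$

Let $\zeta=\sqrt{-1}\,\xi$ with $\xi\in\mathbb R$. For a finite signed measure $\nu$, put $\hat\nu=\int e^{\zeta z}\nu(dz)$. We write both $\|\nu\|$ and $\|\hat\nu\|$ for its total variation norm. This norm is submultiplicative and dominates $\sup_\xi|\hat\nu|$, and
$$\|\zeta^le^{\zeta^2v/2}\|=C_l\,v^{-l/2}.\tag{2.5}$$

We write $F=O_m(\varepsilon)$ if
$$F=\sum_{l=m}^M\zeta^l\hat\nu_l,\qquad\sum_l\|\nu_l\|\le C\varepsilon .$$
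Here the $\nu_l$ depend measurably on the parameters of $F$, and $M$ and $C$ do not depend on them. Such relations can be integrated over parameters, and $O_m(\varepsilon)O_{m'}(\varepsilon')=O_{m+m'}(\varepsilon\varepsilon')$. By Taylor's formula with integral remainder, the remainders after $m$ terms of the series of $e^{\zeta y}$ and $e^{\zeta^2v/2}$, $v\geq 0$, are $O_m(|y|^m)$ and $O_{2m}(v^m)$ respectively.

Fix $\chi\in C_c^\infty(\mathbb R)$, even and equal to $1$ near $0$. For $\delta>0$ let $\chi_n(\xi)=\chi(n^{-\delta}\xi)$. By scaling,
$$\|\chi_nF\|\le C\|F\|,\qquad\|\chi_nO_0(\varepsilon)\|\le Cn^{M\delta}\varepsilon,\qquad\|(1-\chi_n)F\|\le C_ln^{-l\delta}\|\zeta^lF\|\quad(l\ge2).\tag{2.6}$$

**Lemma 2.1.** *Let $\eta_a$ be finitely many independent variables with a common density $\psi$, which is the square of a $C_c^\infty$ function. Let $w_a>0$ and $\Lambda=\sum w_a$. Then*
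$$\big\|\zeta^lE\big[e^{\zeta\sum\sqrt{w_a}\eta_a}\big]\big\|\le C_{l,\psi}\,\Lambda^{-l/2}.$$

*Proof:* Let $I=\int f'^2/f$ denote the Fisher information of a density $f$. Stam's inequality [18] states that $1/I(Y+Y')\ge1/I(Y)+1/I(Y')$ for independent $Y,Y'$. Since $\|f'\|_{L^1}^2\le I$, this proves the case $l=1$.

For general $l$, if some $w_a\ge\Lambda/2l$, put all the derivatives on that summand. Otherwise there are $l$ disjoint groups of summands, each of total weight at least $\Lambda/2l$, and we put one derivative on each group. ////

## 3. The statement of the main results

We take the maturity to be $1$ and the interest rate to be $0$. The asset price solves
$$dS_t=S_t\{\mu(S_t)dt+\sigma(S_t)dW_t\},\qquad S_0>0.$$
Let $\mathcal C(t,S)$ be the risk-neutral price of the payoff $g(S_1)$, and let $\Delta_t=\partial_S\mathcal C(t,S_t)$ and $t_k=k/n$. The seller's loss and its normalization are
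$$\mathcal E_n=\int_0^1\Delta_tdS_t-\sum_{k=0}^{n-1}\Delta_{t_k}(S_{t_{k+1}}-S_{t_k}),\qquad Z_n=\sqrt n\,\mathcal E_n.$$

Our hypotheses are the following.

**(H1)** The functions $y\mapsto\mu(e^y)$ and $y\mapsto\sigma(e^y)$ belong to $C_b^\infty(\mathbb R)$, and $\inf\sigma>0$.

**(H2)** The payoff $g$ is continuous on $(0,\infty)$, and $g''=\sum_{i=1}^d\alpha_i\delta_{K_i}+g_2(S)dS$ in the sense of distributions. Here $d\ge1$, the strikes $K_i$ are distinct, $\alpha_i\ne0$, and $S^2g_2(S)$ is bounded.

**(H3)** $\partial_S^2\mathcal C(0,S_0)\ne0$.

**Remark 3.1.** Hypothesis (H2) covers calls, puts, straddles, spreads and butterflies, but not discontinuous payoffs. Hypothesis (H3) is automatic if $g$ is convex; see (5.2) below.

Let $s$ solve $s'=s\,\sigma(s)$ with $s(0)=S_0$. Then $X=s^{-1}(S)$ satisfies $X_0=0$ and $dX=b(X)dt+dW$, where
$$b=b_0+\lambda,\qquad b_0=-\frac{s''}{2s'},\qquad\lambda=\frac\mu\sigma\circ s .$$
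These functions are in $C_b^\infty$, and $b_0$ is the risk-neutral drift. We define the cash gamma and the variance by
$$\gamma(t,x)=s'(x)^2\,\partial_S^2\mathcal C(t,s(x)),\qquad V_{t,r}=\frac12\int_t^r\gamma(r',X_{r'})^2dr',\qquad V=V_{0,1}.$$
With each strike we associate
$$x_i=s^{-1}(K_i),\qquad\kappa_i=\alpha_iK_i\sigma(K_i),\qquad v_i=\frac{\kappa_i^2}{4\sqrt3\,\pi},\qquad m_i=\frac{\kappa_i\,p_1(0,x_i)}6 .$$
Finally, let $u_t(x)=E[e^{\zeta^2V_{t,1}/2}\mid X_t=x]$, and define
$$\mathcal A_tF=\frac\zeta2\,\gamma(t,\cdot)(\partial_x+\lambda)^2F+\frac{\zeta^3}6\,\gamma(t,\cdot)^3F,\qquad\hat\rho_t=E\big[e^{\zeta^2V_{0,t}/2}\mathcal A_tu_t(X_t)\big].$$

**Theorem 3.1.** *Under (H1), (H2) and (H3), $\hat\rho_t$ is the Fourier transform of a function $\rho_t$, and $\int_0^1\|\rho_t\|_{L^1}dt<\infty$. Let*
$$f_0(z)=E[\phi(z,V)],\qquad f_1=\int_0^1\rho_t\,dt,$$
$$Q_n(z)=f_0(z)+\frac1{\sqrt n}\Big\{f_1(z)+\sum_{i=1}^dm_i\,H_1(z,v_i\log n)\,\phi(z,v_i\log n)\Big\}.$$
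*Then, for all $n\ge2$ and all Borel functions $f$ with $|f|\le1$,*
$$\Big|E[f(Z_n)]-\int f(z)Q_n(z)dz\Big|\le\frac C{\sqrt n\,\log n}.$$

For a smooth payoff, the derivatives in $\mathcal A_tu_t$ can be taken under the expectation, and they produce the coefficients $A_1,A_3,A_5$ of [1]. Thus $f_1$ extends the correction found there. The sum over the strikes has no counterpart in the smooth case.

**Corollary 3.1.** *Assume (H1), (H2) and (H3), and let $\nu_n$ be the law of $Z_n$.*

(i) *We have $\sqrt n\,\|\nu_n-f_0\|\to\|f_1\|_{L^1}$ and*
$$\lim_{\xi\to0}\frac{\hat f_1}\zeta=\frac12E\int_0^1\gamma(t,X_t)(\lambda^2+\lambda')(X_t)dt-\sum_im_i.$$
*In particular, the rate $n^{-1/2}$ is exact for a call or a put when $\mu=0$.*

(ii) *If $d=1$, then*
$$\big\|\nu_n-f_0-n^{-1/2}f_1\big\|\sim\frac{12^{1/4}}3\,\frac{p_1(0,x_1)}{\sqrt{n\log n}}.$$

Part (i) explains the new term. If $\mu=0$, then $E[Z_n]=0$, and yet $f_1$ carries the bias $-\sum m_i$. The missing mean is supplied on the scale $\sqrt{\log n}$ by paths that end near a strike.

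To describe the tails, put
$$\beta(r,t)=r\int_0^{r/2}\phi(y,t)dy,\qquad e(t)=\max_{r\ge0}\Big\{\beta(r,t)-\frac{r^2}2\Big\},$$
$$A=\int_0^\infty e(t)dt,\qquad I_0=\frac34(4A)^{-1/3}.$$
The function $e$ is nonincreasing, at most $1/8$, and positive exactly for $t<1/2\pi$. Numerically, $I_0\approx2.43$.

**Theorem 3.2.** *Assume (H1) and (H2), and let $\kappa_+=\max(0,\kappa_1,\dots,\kappa_d)$. If $z_n/(\log n)^{3/2}\to\infty$ and $z_n/n^{3/4}\to0$, then*
$$\lim_{n\to\infty}z_n^{-4/3}\log P(Z_n>z_n)=-I_0\,\kappa_+^{-4/3},$$
*where the right-hand side is $-\infty$ if $\kappa_+=0$.*

For example, for a call or a put with strike $K$ and any $y>0$,
$$P(\mathcal E_n>y)=\exp\Big\{-(I_0+o(1))\Big(\frac y{K\sigma(K)}\Big)^{4/3}n^{2/3}\Big\}.$$
Applying the theorem to $-g$ gives the other tail. For a convex payoff the limit on that side is $-\infty$, and the correct speed is the classical one, as in [5].

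**Theorem 3.3.** *Assume (H1) and (H2), and let $g$ be convex. Put $\gamma^*(t)=\sup_x\gamma(t,x)$ and*
$$\Psi(\theta)=\frac12\int_0^1\{\theta\gamma^*(t)-\log(1+\theta\gamma^*(t))\}dt.$$
*Then, for $0<y<\frac12\int_0^1\gamma^*(t)dt$,*
$$\lim_{n\to\infty}\frac1n\log P(\mathcal E_n<-y)=-\sup_{\theta\ge0}\{\theta y-\Psi(\theta)\}.$$

## 4. The outline of the proof

We write $h=1/n$, $\tau=1-t$ and $L=\log(1/\tau)$. When $t=t_k$, we denote by $j=n-k=n\tau$ the number of remaining steps.

The pricing equation reads $\partial_t\mathcal C(t,s(x))=-\gamma(t,x)/2$. Together with Taylor's formula, it gives $Z_n=\sum_{k<n}\ell_k(X_{t_k},X_{t_{k+1}})$, where
$$\ell_k(x,y)=\sqrt n\int_x^y\gamma(t_k,r)\frac{s(y)-s(r)}{s'(r)}dr-\frac{\sqrt n}2\int_{t_k}^{t_{k+1}}\gamma(t,y)dt.\tag{4.1}$$
Let $Z_{n,k}$ be the sum of the first $k$ terms. We compare the operators
$$T_kF(x)=E[e^{\zeta\ell_k}F(X_{t_{k+1}})\mid X_{t_k}=x],\qquad R_{t,r}F(x)=E[e^{\zeta^2V_{t,r}/2}F(X_r)\mid X_t=x].$$
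Put
$$J_t=\mathcal A_tu_t,\qquad w_t=\int_t^{1-h}R_{t,r}J_r\,dr,\qquad U_k=u_{t_k}+\sqrt h\,w_{t_k}\ \ (k<n),\qquad U_n=1,$$
and let $D_k=T_kU_{k+1}-U_k$. Telescoping gives
$$E[e^{\zeta Z_n}]=\hat f_0+\sqrt h\int_0^{1-h}\hat\rho_t\,dt+\mathcal S_n,\qquad\mathcal S_n=\sum_{k<n}E[e^{\zeta Z_{n,k}}D_k(X_{t_k})].\tag{4.2}$$

Lemma 6.2 will give $\|\mathcal S_n\|\le C/(\sqrt n\log n)$. Lemma 6.1 will show that $\|\hat\rho_t\|$ is integrable and that, for $t\ge1/2$,
$$\|\hat\rho_t-\hat\rho_t^*\|\le\frac C{\tau L^2},\qquad\text{where}\quad\hat\rho_t^*=\frac1{2\tau}\sum_im_iv_i\,\zeta^3e^{\zeta^2v_iL/2}.$$
The change of variable from $t$ to $L$ gives $\int_{1-h}^1\tau^{-1}L^{-2}dt=1/\log n$ and
$$\int_{1-h}^1\hat\rho_t^*\,dt=-\sum_im_i\,\zeta\,e^{\zeta^2v_i(\log n)/2}.\tag{4.3}$$
Since $\zeta e^{\zeta^2v/2}$ is the Fourier transform of $H_1\phi(\cdot,v)$, Theorem 3.1 follows.

Theorems 3.2 and 3.3 are proved in Section 7. That section uses only (2.1), (4.1) and Lemmas 5.1 and 5.3.

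## 5. The approximating processes

### 5.1. The gamma and the Feynman–Kac operators

We use the bounded weights
$$G_\tau(x)=\sum_ie^{-|x-x_i|/\sqrt\tau},\qquad\omega_\tau=G_\tau+\sqrt\tau.$$
They increase with $\tau$. For $0<r\le\tau\le1$,
$$\omega_\tau(y)\le e^{|y-x|/\sqrt\tau}\omega_\tau(x),\qquad P_{\tau-r}\,\omega_r\le C\sqrt{r/\tau}\,\omega_\tau,\tag{5.1}$$
and the same holds for $G$. The first inequality is clear, and it implies the second when $r\ge\tau/2$. When $r<\tau/2$, use $p_{\tau-r}(x,y)\le C\tau^{-1/2}e^{-|y-x|/\sqrt\tau}$ and integrate in $y$. In particular, $E[\omega_\tau(X_t)]\le C\sqrt\tau$. We will also use $\omega_\tau^2\le C(G_\tau+\sqrt\tau\,\omega_\tau)$.

**Lemma 5.1.** *Let $\gamma_i(t,x)=\kappa_i\phi(x-x_i,\tau)$. Then*
$$\Big|\gamma-\sum_i\gamma_i\Big|\le C,\qquad|\partial_t^a\partial_x^l\gamma|\le C_{a,l}\,\tau^{-a-(l+1)/2}\,\omega_\tau .$$

*Proof:* Let $p^0$ be the transition density for the drift $b_0$. Compute $\partial_t\mathcal C$ by applying the Itô–Tanaka formula to $g(S)$ under the risk-neutral measure. This gives
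$$\gamma(t,x)=\sum_i\kappa_i\,p^0_\tau(x,x_i)+\int p^0_\tau(x,y)\,s'(y)^2g_2(s(y))dy.\tag{5.2}$$
The function $s'^2g_2(s)$ is bounded, so (2.4) gives the bounds with $a=0$. For the time derivatives, use $\partial_t\gamma=-\frac12\gamma''-b_0\gamma'$. ////

**Lemma 5.2.** *Let $t\le r<1$ and $\tau'=1-r$. If $\partial_x^lF=O_m(\tau'^{-l/2}\omega_{\tau'})$ for all $l$, then for all $l$*
$$\partial_x^lR_{t,r}F=O_m\big(\tau^{-l/2}\sqrt{\tau'/\tau}\,\omega_\tau\big).$$
*The same holds with $P_{r-t}$ in place of $R_{t,r}$.*

*Proof:* Suppose first that $\tau'\ge\tau/2$. The derivatives of the stochastic flow of $X$ are bounded by constants, because the noise is additive. Lemma 5.1 then gives $|\partial_x^lV_{t,r}|\le C\tau^{-l/2}$ along the flow. Differentiate under the expectation and use (5.1).

If $\tau'<\tau/2$, put $t''=1-\tau/2$ and $\tilde F=R_{t'',r}F$. By (5.1), $\tilde F=O_m(\sqrt{\tau'/\tau}\,\omega_\tau)$. Write $R_{t,t''}\tilde F$ in the form (2.2) and differentiate in $x$ with the end point fixed. By Lemma 5.1,
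$$\partial_x^lR_{t,t''}\tilde F(x)=\sum_{a=0}^l\zeta^{2a}E\big[\Pi_{a,l}\,e^{\zeta^2V_{t,t''}/2}\tilde F(X_{t''})\mid X_t=x\big],\tag{5.3}$$
where the weights do not depend on $\zeta$ or $\tilde F$ and satisfy
$$|\Pi_{a,l}|\le C\tau^{-l/2}(1+|X_{t''}-x|/\sqrt\tau)^l.$$
Now use (5.1) again. The proof for $P$ is the same. ////

Let $\bar V_t(x)=E[V_{t,1}\mid X_t=x]$. We have
$$u_t-1=\frac{\zeta^2}4\int_t^1R_{t,r}[\gamma(r,\cdot)^2]dr=\frac{\zeta^2}2\bar V_t+\frac{\zeta^2}4\int_t^1P_{r-t}[\gamma(r,\cdot)^2(u_r-1)]dr.$$
Since $\int_0^\tau r^{-1}\sqrt{r/\tau}\,dr=2$, Lemma 5.2 yields
$$\partial_x^l(u_t-1)=O_2(\tau^{-l/2}\omega_\tau),\qquad|\partial_x^l\bar V_t|\le C\tau^{-l/2}\omega_\tau,$$
$$\partial_x^l\big(u_t-1-\tfrac12\zeta^2\bar V_t\big)=O_4(\tau^{-l/2}\omega_\tau).\tag{5.4}$$
The equation $\partial_tu+\frac12u''+bu'+\frac14\zeta^2\gamma^2u=0$ shows that $\partial_t\partial_x^lu_t=O_2(\tau^{-1-l/2}\omega_\tau)$. Hence, for $a=0,1$,
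$$\partial_t^a\partial_x^lJ_t=\tau^{-a-l/2}\{O_3(\tau^{-3/2}\omega_\tau^2)+O_1(\tau^{-1/2}\omega_\tau)\}.\tag{5.5}$$
Another application of Lemma 5.2 gives
$$\partial_x^lw_t=O_1\big(\tau^{-(l+1)/2}\log(n\tau)\,\omega_\tau\big).\tag{5.6}$$

### 5.2. One hedging step

In this subsection we condition on $X_{t_k}=x$. We write $N=\sqrt n(X_{t_{k+1}}-x)$, $\ell=\ell_k$ and $\omega=\omega_\tau(x)$. Functions without arguments are evaluated at $(t_k,x)$. Note that $h\le1/j$.

**Lemma 5.3.** *We have $|\ell|\le Cj^{-1/2}\omega e^{C|N|}$ and*
$$\ell=\frac{\sqrt h\,\gamma}2(N^2-1)+h\Big\{\frac{\gamma'}6(N^3-3N)-\frac{b_0\gamma}3N^3\Big\}+O(j^{-3/2}\omega e^{C|N|}).\tag{5.7}$$
*Moreover,*
$$\begin{aligned}
E[\ell]&=\tfrac12h^{3/2}\gamma(\lambda^2+\lambda')+O(\sqrt\tau\,j^{-2}\omega),&E[\ell^2]&=\tfrac12h\gamma^2+O(j^{-2}\omega^2),\\
E[\ell N]&=h\gamma\lambda+O(j^{-3/2}\omega),&E[\ell^2N]&=O(j^{-3/2}\omega^2),\\
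E[\ell N^2]&=\sqrt h\,\gamma+O(j^{-1}\omega),&E[\ell^3]&=h^{3/2}\gamma^3+O(j^{-2}\omega^2).
\end{aligned}$$

*Proof:* We have
$$\frac{s(y)-s(r)}{s'(r)}=(y-r)-b_0(r)(y-r)^2+O(|y-r|^3e^{C|y-r|}).$$
The bound on $\ell$ follows from (4.1), Lemma 5.1 and (5.1), and it implies (5.7) for $j=1$. For $j\ge2$, expand $\gamma$ and $b_0$ in (4.1) around $(t_k,x)$.

By (2.3), the density of $N$ is $\phi(N,1)\{1+\sqrt h\,bN+O(he^{C|N|})\}$. The first term in (5.7) is even in $N$. The second is odd and is $O(j^{-1}\omega e^{C|N|})$. Computing Gaussian moments gives all the formulas except the one for $E[\ell]$. For instance, the main term of $E[\ell N]$ is $h\gamma b-h\gamma b_0$.

For $E[\ell]$, let $E^0$ be the risk-neutral expectation, so that $E^0[\ell]=0$. By (2.3),
$$\frac{p_h}{p_h^0}=1+\sqrt h\,\lambda N+h\Big\{\frac{\lambda^2+\lambda'}2N^2+\tilde q(x)\Big\}+O(h^{3/2}e^{C|N|})$$
for a bounded function $\tilde q$. Multiply by $\ell$, take $E^0$, and use the formulas for $E[\ell N]$ and $E[\ell N^2]$ with the drift $b_0$. ////

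**Proposition 5.1.** *For $0\le k<n$,*
$$D_k=j^{-2}\log(2j)\,\{O_2(G_\tau)+O_1(\sqrt\tau\,\omega_\tau)\}.$$

*Proof:* Let $j=1$. Then $D_k=\zeta E[\ell]+O_2(E[\ell^2])+O_2(\bar V_{1-h})$. Lemma 5.1 and (5.1) give $\bar V_{1-h}\le C(G_h+h)$, and the claim follows from Lemma 5.3. From now on $j\ge2$, and we write $R_k=R_{t_k,t_{k+1}}$.

Step 1). Suppose that $\partial_x^lF=O_m(\tau^{-l/2}\omega_\tau)$ for $l\le3$. Expand $e^{\zeta\ell}$ to the third order. In the term containing $\ell^a$, $a=1,2,3$, expand $F(x+\sqrt hN)$ to the order $3-a$. Lemma 5.3 gives
$$(T_k-P_h)F=\tfrac14\zeta^2h\gamma^2F+h^{3/2}\mathcal A_{t_k}F+O_{m+1}(j^{-2}\omega^2).$$
On the other hand,
$$\begin{aligned}(R_k-P_h)F&=\frac{\zeta^2}4\int_{t_k}^{t_{k+1}}E[\gamma(r,X_r)^2F(X_{t_{k+1}})]dr+O_{m+4}(j^{-2}\omega^2)\\&=\tfrac14\zeta^2h\gamma^2F+O_{m+2}(j^{-2}\omega^2).\end{aligned}$$
Here we used Taylor's formula with second order remainder, and $|E[X_r-x]|\le Ch$. Therefore
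$$(T_k-R_k)F=h^{3/2}\mathcal A_{t_k}F+O_{m+1}(j^{-2}\omega^2)=O_{m+1}(j^{-3/2}\omega^2).\tag{5.8}$$
In the same computation for $F=1$, the only error term without a factor $\zeta^2$ comes from $E[\ell]$. So
$$(T_k-R_k)1=h^{3/2}\mathcal A_{t_k}1+O_2(j^{-2}\omega^2)+O_1(\sqrt\tau\,j^{-2}\omega).\tag{5.9}$$

Step 2). By the definitions,
$$D_k=(T_k-R_k)u_{t_{k+1}}-\sqrt h\int_{t_k}^{t_{k+1}}R_{t_k,r}J_r\,dr+\sqrt h\,(T_k-R_k)w_{t_{k+1}}.$$
The last term is $O_2(j^{-2}\log j\,\omega^2)$, by (5.6) and (5.8).

For the first term, apply (5.9) to $1$ and (5.8) to $u_{t_{k+1}}-1$. Then use the bound on $\partial_t\partial_x^lu$ to replace $u_{t_{k+1}}$ by $u_{t_k}$. The result is $h^{3/2}J_{t_k}$, up to errors of the form in (5.9).

Finally, (5.5) gives, for $t_k\le r\le t_{k+1}$,
$$R_{t_k,r}J_r-J_{t_k}=j^{-1/2}\{O_3(\tau^{-3/2}\omega^2)+O_1(\tau^{-1/2}\omega)\}.$$
So the second term is $-h^{3/2}J_{t_k}$, up to errors of the same form. The main terms cancel, and the claim follows. ////

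### 5.3. The time spent near the strikes

By Lemma 5.1 and (H3), there are $c_0>0$ and $r_0\in(0,1/2)$ such that $\sqrt\tau|\gamma(t,x)|\ge2c_0$ on the sets
$$\{t\le r_0,\ |x|\le r_0\}\quad\text{and}\quad\{\tau\le r_0,\ |x-x_i|\le3\sqrt\tau\},\quad1\le i\le d.$$
Define
$$\Theta_t=\int_0^t1_{\{\sqrt{1-r}\,|\gamma(r,X_r)|\ge2c_0\}}\frac{dr}{1-r},\qquad\text{so that}\quad V_{0,t}\ge2c_0^2\,\Theta_t.$$

**Lemma 5.4.** *There is $c_1\in(0,1)$ such that the following hold for $1/2\le t'\le t<1$ and $\tau'=1-t'$.*

(a) $P(\Theta_{1/2}<\varepsilon)\le Ce^{-c/\varepsilon}$ *for all $\varepsilon>0$.*

(b) $E[G_\tau(X_t);\ \Theta_{t'}<c_1\log(1/\tau')]\le C\sqrt\tau\,\tau'^{\,c_1}$.

(c) $E\big[e^{-|X_t-x_i|/\sqrt\tau}\,|V_{0,t}-v_iL|\big]\le C\sqrt{\tau L}$.

*Proof:* For $\varepsilon<r_0$, the event in (a) forces $X$ to leave $[-r_0,r_0]$ before time $\varepsilon$. This proves (a). For (b) we may assume that $\tau'$ is small, and for (c) that $\tau$ is small.

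Step 1). We reverse time. Let $Y_r=\sqrt\tau\,\eta+W'_{r-\tau}$ for $\tau\le r\le1/2$. Here $W'$ is a Brownian motion, and $\eta$ is independent of it with density $e^{-|y|/2}/4$. For any functional $\Phi\ge0$,
$$E\big[e^{-|X_t-x_i|/\sqrt\tau}\,\Phi\big((X_{1-r}-x_i)_{\tau\le r\le1/2}\big)\big]\le C\sqrt\tau\,E[\Phi(Y)].\tag{5.10}$$
Indeed, the density (2.1) is at most $Ce^{C|X_t|}$. Under the Wiener measure $X_{1/2}$ has a bounded density, and Brownian motion is reversible with respect to the Lebesgue measure. It remains to note that $e^{C|y|}e^{-|y-x_i|/\sqrt\tau}\le Ce^{-|y-x_i|/2\sqrt\tau}$ for small $\tau$.

Step 2). Let $r_a=4^a\tau'$ and $y_a=Y_{r_a}/\sqrt{r_a}$, and consider the indices $a\geq 0$ with $r_{a+1}\le r_0$. Let $I_a$ be the indicator of the event that $|Y|\le3\sqrt{r_a}$ on $[r_a,r_{a+1}]$. If $|y_a|\le2$, this event has conditional probability at least some constant $\pi_0>0$, given $Y$ up to time $r_a$.

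Put $\varepsilon=\pi_0/7$. Then
$$\begin{aligned}E[e^{-I_a}(1+\varepsilon y_{a+1}^2)\mid Y_r,\ r\le r_a]&\le1+\varepsilon\frac{y_a^2+3}4-\frac{\pi_0}2 1_{\{|y_a|\le2\}}\\&\le(1-c)(1+\varepsilon y_a^2).\end{aligned}$$
Since $E[y_0^2]\le C$, iteration gives $E[e^{-\sum I_a}]\le C\tau'^{\,2c_1}$ for some $c_1\in(0,1)$. For the corresponding path of $X$ we have $\Theta_{t'}\ge\sum I_a$. So (b) follows from (5.10) and Markov's inequality.

Step 3). We have $V_{0,1/2}\le C$. By Lemma 5.1,
$$E|(\gamma^2-\gamma_i^2)(1-r,x_i+Y_r)|\le Cr^{-1/2},$$
since the other strikes contribute at most $Cr^{-1}e^{-c/\sqrt r}$. By (5.10), it therefore suffices to prove
$$E\Big|\frac{\kappa_i^2}2\int_\tau^{1/2}\phi(Y_r/\sqrt r,1)^2\frac{dr}r-v_iL\Big|\le C\sqrt L.$$
Replacing $\eta$ by a standard normal variable changes the integral by $O(1)$ in $L^1$, because $\phi(\cdot,1)^2$ is Lipschitz. After this replacement, $Y$ is a standard Brownian motion restricted to $[\tau,1/2]$.

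Since $\int\phi(y,1)^3dy=1/(2\sqrt3\pi)$, the first term then has mean $v_i(L-\log2)$. For $r<r'$, the correlation of $Y_r$ and $Y_{r'}$ is $\sqrt{r/r'}$. By the Hermite expansion, the covariance of the corresponding values of $\phi^2$ is at most $C\sqrt{r/r'}$. So the variance is $O(L)$, which proves (c). ////

Let $t\ge1/2$ and $p\ge0$. We will use the bounds
$$E[\omega_\tau(X_t)V_{0,t}^{-p}]\le C_p\sqrt\tau,\qquad E[G_\tau(X_t)V_{0,t}^{-p};\ V_{0,t}<cL]\le C_p\,\tau^{1/2+c}.\tag{5.11}$$
The first follows from (a), (5.1) and the Markov property at time $1/2$. The second follows from the first, (b) and the Cauchy–Schwarz inequality.

The next lemma shows that $\Theta$ also regularizes the discrete error.

**Lemma 5.5.** *Let $n$ be large and $t'=1-2/\sqrt n$. On an extension of the probability space there are a $\sigma$-field $\mathcal G$ and a $\mathcal G$-measurable variable $\Lambda\ge0$ such that*
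$$P(\Lambda<c\,\Theta_{t'}-n^{-1/8})=O(n^{-10}).$$
*Moreover, for $n-\sqrt n\le k\le n$, the variable $X_{t_k}$ is $\mathcal G$-measurable and*
$$\big\|\zeta^lE[e^{\zeta Z_{n,k}}\mid\mathcal G]\big\|\le C_l\,\Lambda^{-l/2}.$$

*Proof:* Consider the indices $a$ with $t_{2a}<t'$, and put $j_a=n-2a>2\sqrt n$. Let $\mathcal G_0$ be generated by all the grid values of $X$ except the corresponding $X_{t_{2a+1}}$. Given $\mathcal G_0$, these omitted values are independent.

Call $a$ *good* if
$$\sqrt{1-t_{2a}}\,|\gamma(t_{2a},X_{t_{2a}})|\ge c_0\quad\text{and}\quad|X_{t_{2a+2}}-X_{t_{2a}}|\le\sqrt h.\tag{5.12}$$
For a good $a$, write $X_{t_{2a+1}}=X_{t_{2a}}+\sqrt hN$ and $X_{t_{2a+2}}=X_{t_{2a}}+\sqrt hN'$. By (2.3), the conditional density of $N$ is bounded below on $[1,2]$. On this interval, differentiating (4.1) gives
$$\frac{d}{dN}\sqrt{j_a}\,(\ell_{2a}+\ell_{2a+1})=\sqrt{1-t_{2a}}\,\gamma(t_{2a},X_{t_{2a}})(2N-N')+O(j_a^{-1/2}).$$
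The absolute value of this derivative lies between $c_0/2$ and $C$. So the conditional law of $\sqrt{j_a}(\ell_{2a}+\ell_{2a+1})$ dominates $\varepsilon_0$ times a translate of a density $\psi$ as in Lemma 2.1. Neither $\varepsilon_0>0$ nor $\psi$ depends on $a$ or $n$.

Realize these mixtures by independent Bernoulli$(\varepsilon_0)$ variables $\vartheta_a$, independent of $\mathcal G_0$, where $\vartheta_a=1$ selects the translate of $\psi$. Let
$$\mathcal G=\mathcal G_0\vee\sigma(\vartheta_a:a),\qquad\Lambda=\sum_{a\text{ good}}\vartheta_a/j_a.$$
Given $\mathcal G$, the variable $Z_{n,k}$ is a sum of independent terms, and Lemma 2.1 gives the norm estimate.

Let $I'_a$ be the indicator of the first condition in (5.12). Given the earlier even grid values and Bernoulli variables, the second condition and $\vartheta_a=1$ hold together with probability at least $c$. Since $\sum j_a^{-2}\le n^{-1/2}$, Azuma's inequality gives
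$$\Lambda\ge c\sum_aI'_a/j_a-n^{-1/8}$$
outside an event of probability $O(n^{-10})$.

Outside another such event, $X$ oscillates by at most $n^{-3/8}$ on each interval $[t_{2a},t_{2a+2}]$. By Lemma 5.1, $\sqrt\tau\,\gamma(t,X_t)$ then oscillates there by at most $Cn^{-1/8}<c_0$. Hence $\Theta_{t'}\le3\sum I'_a/j_a$. ////

## 6. The leading terms

We now prove the two estimates announced in Section 4.

**Lemma 6.1.** *Let $l\ge-1$ be an integer. Then $\|\zeta^l\hat\rho_t\|\le C_l$ for $t\le1/2$, and*
$$\|\zeta^l(\hat\rho_t-\hat\rho_t^*)\|\le C_l\,\tau^{-1}L^{-2-l/2}\qquad\text{for }1/2\le t<1.$$
*In particular, $\int_0^1\|\zeta^l\hat\rho_t\|dt<\infty$ for $l\ge0$.*

*Proof:* Apply (5.3) with $\tilde F=u_{t''}$ and use the Markov property. This gives
$$\hat\rho_t=\sum_{a=1,3,5}\zeta^aE[\Pi_a(t)e^{\zeta^2V/2}],$$
with weights that are bounded in $L^2$ locally uniformly in $t<1$. By Lemma 5.4(a), $V$ has all negative moments. So $\rho_t\in L^1$, and (2.5) gives the first bound. Now let $t\ge1/2$.

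Step 1). Put $J^i=\gamma_i\bar V_t''/4+\gamma_i^3/6$, so that $|J^i(x)|\le C\tau^{-3/2}e^{-|x-x_i|/\sqrt\tau}$. By Lemma 5.1 and (5.4),
$$J_t=\zeta^3\sum_iJ^i+O_5(\tau^{-3/2}G_\tau)+O_1(\tau^{-1}\omega_\tau).$$
By (2.5) and (5.11), the two error terms contribute to $\zeta^l\hat\rho_t$ at most $C\tau^{-1}L^{-(l+5)/2}$ and $C\tau^{-1/2}$ in norm.

In the main term, we replace $V_{0,t}$ by $v_iL$, using
$$\|\zeta^{l+3}(e^{\zeta^2v/2}-e^{\zeta^2v'/2})\|\le C|v-v'|\,(v\wedge v')^{-(l+5)/2}.$$
Apply Lemma 5.4(c) on $\{V_{0,t}\ge cL\}$ and (5.11) on its complement. The cost of the replacement is at most $C\tau^{-1}L^{-2-l/2}$. It remains to prove
$$E[J^i(X_t)]=\frac{m_iv_i}{2\tau}+O(\tau^{-1/2}).\tag{6.1}$$

Step 2). The function $p_t(0,x)$ is Lipschitz on $[1/2,1]\times\mathbb R$. Hence
$$E[J^i(X_t)]=p_1(0,x_i)\int\Big(\frac14\gamma_i''\,\bar V_t+\frac16\gamma_i^3\Big)dx+O(\tau^{-1/2}),$$
where we have integrated by parts. We have $\phi(x,r)^2=\phi(x,r/2)/(2\sqrt{\pi r})$. With Lemma 5.1 and (2.4), this gives
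$$\bar V_t(x)=\sum_{i'}\frac{\kappa_{i'}^2}{4\sqrt\pi}\int_0^\tau r^{-1/2}\phi(x-x_{i'},\tau-r/2)dr+O(\sqrt\tau).$$
When we integrate against $\gamma_i''$, the remainder contributes $O(\tau^{-1/2})$ and the terms with $i'\ne i$ contribute $O(1)$. The term with $i'=i$ contributes
$$-\frac{\kappa_i^3}{4\sqrt2\,\pi}\int_0^\tau r^{-1/2}(2\tau-r/2)^{-3/2}dr=-\frac{\kappa_i^3}{4\sqrt3\,\pi\tau}=-\frac{\kappa_iv_i}\tau.$$
Also $\int\gamma_i^3dx=2\kappa_iv_i/\tau$. Since $-\frac14+\frac13=\frac1{12}$, we obtain (6.1).

The last assertion of the lemma follows because $\|\zeta^l\hat\rho_t^*\|\le C\tau^{-1}L^{-(l+3)/2}$. ////

**Lemma 6.2.** $\|\mathcal S_n\|\le C/(\sqrt n\log n)$.

*Proof:* We may assume that $n$ is large. Let $M$ be the integer implicit in Proposition 5.1. In the definition of $\chi_n$, choose $\delta>0$ with $M\delta<\min(1/8,c_1/4)$.

Step 1). We estimate $(1-\chi_n)\mathcal S_n$ through the other terms of (4.2). By Lemmas 5.4(a) and 5.5, $P(\Lambda<n^{-\delta})=O(n^{-10})$. Conditioning on $\mathcal G$ and using (2.6), we get
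$$\|(1-\chi_n)E[e^{\zeta Z_n}]\|\le C_ln^{-l\delta/2}+Cn^{-10}.$$
Also $\|\zeta^l\hat f_0\|$ and $\int_0^1\|\zeta^l\hat\rho_t\|dt$ are finite for every $l$. Taking $l$ large gives $\|(1-\chi_n)\mathcal S_n\|=O(n^{-10})$.

Step 2). We estimate $\chi_n\mathcal S_n$ by Proposition 5.1. By (2.6) and $E[\omega_\tau(X_t)]\le C\sqrt\tau$, the $O_1$ terms contribute at most
$$Cn^{M\delta}\sum_{j\le n}j^{-2}\log(2j)\,\frac jn\le Cn^{M\delta-1}\log^2n.$$
In the same way, the $O_2$ terms with $j>\sqrt n$ contribute at most $Cn^{M\delta-3/4}\log n$.

For $j\le\sqrt n$ we condition on $\mathcal G$. By Lemmas 5.4(b) and 5.5, for a small $c$,
$$E[G_\tau(X_{t_k});\ \Lambda<c\log n]\le C\sqrt\tau\,n^{-c_1/2}.$$
On this event we use the second bound in (2.6). On its complement, Lemma 5.5 bounds each factor $\zeta^lE[e^{\zeta Z_{n,k}}\mid\mathcal G]$ with $2\le l\le M$ by $C/\log n$ in norm. Thus
$$\big\|\chi_nE[e^{\zeta Z_{n,k}}O_2(G_\tau(X_{t_k}))]\big\|\le C\sqrt{\frac jn}\,\Big(\frac1{\log n}+n^{M\delta-c_1/2}\Big).$$
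Since $\sum_jj^{-3/2}\log(2j)<\infty$, the lemma follows. ////

This completes the proof of Theorem 3.1.

*Proof of Corollary 3.1:* We have $\|H_1\phi(\cdot,v)\|_{L^1}=\sqrt{2/\pi v}$. With Theorem 3.1, this gives (ii) and the first limit in (i).

For the second limit, use Lemma 6.1 with $l=-1$. It shows that $(\hat\rho_t-1_{\{t\ge1/2\}}\hat\rho_t^*)/\zeta$ is dominated, uniformly in $\xi$, by an integrable function of $t$. As $\xi\to0$, it converges to $\frac12E[\gamma(t,X_t)(\lambda^2+\lambda')(X_t)]$. By (4.3) with $n=2$, the quantity $\zeta^{-1}\int_{1/2}^1\hat\rho_t^*dt$ converges to $-\sum m_i$. ////

## 7. The large deviations

The density (2.1) and its inverse have moments of all orders. By Hölder's inequality, the limits in Theorems 3.2 and 3.3 are unchanged if $X$ is replaced by a Brownian motion. We therefore take $b=0$ in this section, keeping the same functions $\ell_k$. The normalized increments of $X$ are then independent standard normal variables.

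### 7.1. The losses

We index the steps by $j=n-k$. Write
$$y_j=\sqrt n\,X_{t_{n-j}},\qquad N_j=y_{j-1}-y_j,\qquad\ell^{(j)}=\ell_{n-j}(X_{t_{n-j}},X_{t_{n-j+1}}).$$
Let $\theta$ be a positive constant multiple of $z_n^{1/3}$, so that $\theta^2/\log n\to\infty$ and $\theta^4/n\to0$. For a large constant $t_*$, put $j_*=\lceil t_*\theta^2\rceil$ and
$$Z'=\sum_{j>j_*}\ell^{(j)},\qquad Z''=\sum_{j\le j_*}\ell^{(j)}.$$

In this section $\delta\in(0,1]$ is a truncation level. Let $\Omega'$ and $\Omega''$ be the events that $|N_j|\le\delta\sqrt n$ for all $j>j_*$ and for all $j\le j_*$ respectively. Their complements have probability at most $2ne^{-\delta^2n/2}$, which is negligible at the speed $\theta^4$.

**Lemma 7.1.** *If $t_*$ is large enough, then $E[e^{\pm\theta Z'};\Omega']\le e^{C\theta^2\log n}=e^{o(\theta^4)}$ for large $n$.*

*Proof:* When $|N_j|\le\delta\sqrt n$, (4.1) gives $|\ell^{(j)}|\le C_1j^{-1/2}(1+N_j^2)$. Choose $t_*\geq 1$ with $C_1t_*^{-1/2}\le1/4$. By Lemma 5.3 and the Gaussian tail bound, the conditional mean of $\ell^{(j)}1_{\{|N_j|\le\delta\sqrt n\}}$ is $O(1/j)$.

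Since $e^y\le1+y+y^2e^{|y|}$, the conditional expectation of each truncated factor is at most $1+C\theta^2/j$. Take the product over $j$. ////

For the last steps, define
$$B_j(y,y')=\int_y^{y'}\phi(r,j)(y'-r)dr\ge0.$$
By (4.1) and Lemma 5.1, on $\Omega''$ we have, for $j\le j_*$,
$$\ell^{(j)}=\sum_i\kappa_iB_j(y_j-\sqrt n\,x_i,\ y_{j-1}-\sqrt n\,x_i)+O\Big(\Big(\frac{|N_j|}{\sqrt{nj}}+\frac1{\sqrt n}\Big)N_j^2+\frac1{\sqrt j}\Big).\tag{7.1}$$
If the step stays at a fixed positive distance from $x_i$, the $i$th term can be absorbed in the remainder. Also, the integral of $|\gamma(t,\cdot)|$ over any interval of length at most $1$ is bounded. So on $\Omega''$,
$$|\ell^{(j)}|\le C(1+|N_j|).\tag{7.2}$$

Note that $B_j(-r/2,r/2)=B_j(r/2,-r/2)=\beta(r,j)$. The next lemma says that this symmetric oscillation is essentially the worst path with a given quadratic variation.

**Lemma 7.2.** *Let $\eta_0,\dots,\eta_m$ be real numbers, and let $r^2=m^{-1}\sum_{l<m}(\eta_{l+1}-\eta_l)^2$. Then, for all $j>0$,*
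$$\sum_{l<m}B_j(\eta_l,\eta_{l+1})\le(1+2m^{-1/2})\,m\,\beta(r,j).$$

*Proof:* The function $\phi(\cdot,j)$ is the mixture of the indicators $1_{[-a,a]}$ with respect to the positive measure $-\partial_a\phi(a,j)da$ on $(0,\infty)$. Both sides of the inequality are linear in $\phi(\cdot,j)$. So it suffices to prove it with $\phi(\cdot,j)$ replaced by $1_{[-a,a]}$.

Then $\beta$ becomes $r\min(r/2,a)$, and $B_j$ becomes
$$B(y,y')=F(y')-F(y)-F'(y)(y'-y),$$
where $F''=1_{[-a,a]}$ and $F(0)=F'(0)=0$. If $a\ge r/2$, the claim follows from $B(y,y')\le(y'-y)^2/2$.

Suppose that $a<r/2$ and that the sum is not zero. Let $l_*$ be the last index with $B(\eta_l,\eta_{l+1})>0$. This step meets $[-a,a]$, so $|\eta_{l_*+1}|\le a+\sqrt m\,r\le2\sqrt m\,r$. Since $0\le F(y)\le a|y|$ and $|F'|\le a$, telescoping gives
$$\sum_{l\le l_*}B(\eta_l,\eta_{l+1})\le F(\eta_{l_*+1})+a\sum_{l<m}|\eta_{l+1}-\eta_l|\le2a\sqrt m\,r+amr.$$
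This is the claim. ////

The scaling relation $\beta(ar,a^2t)=a\beta(r,t)$ gives, for $a>0$,
$$\max_{r\ge0}\{a\beta(r,t)-r^2/2\}=a^2e(t/a^2),\qquad\int_0^\infty a^2e(t/a^2)dt=Aa^4.\tag{7.3}$$

*Proof of Theorem 3.2:*

Step 1). We first prove the upper bound. Fix $\kappa>\kappa_+$ and small $\varepsilon,\varepsilon'>0$. Choose $m$ with $2m^{-1/2}<\varepsilon$. Starting from $j=j_*$ and going down, form blocks of $m$ consecutive indices, as long as all the indices exceed $\varepsilon'\theta^2$.

At most $\varepsilon'\theta^2+m$ indices are left over. For each of them, (7.2) gives $\theta\ell^{(j)}\le N_j^2/4+C\theta^2$ on $\Omega''$.

Now choose $\delta$ so small that two conditions hold on $\Omega''$ for large $n$. First, during each block the path stays at a fixed positive distance from all the $x_i$ but at most one. This is possible because it moves by at most $m\delta$. Second, $\theta$ times the remainder in (7.1) is at most $\varepsilon N_j^2/2+C_{\varepsilon'}$ for $j>\varepsilon'\theta^2$.

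Consider a block with largest index $j_0$, and let $r^2$ be the mean of $N_j^2$ over it. In this block $B_j\le\sqrt{j_0/j}\,B_{j_0}$, and $j_0/j\to1$ uniformly. Put $\theta'=\theta\kappa(1+\varepsilon)/(1-2\varepsilon)$. By Lemma 7.2 and (7.3),
$$\begin{aligned}\sum_{\text{block}}\Big\{\theta\ell^{(j)}-\frac{1-\varepsilon}2N_j^2\Big\}&\le m\Big\{(1+\varepsilon)\theta\kappa\,\beta(r,j_0)-\frac{1-2\varepsilon}2r^2\Big\}+C_{\varepsilon'}m\\&\le m\,\theta'^2e(j_0/\theta'^2)+C_{\varepsilon'}m.\end{aligned}$$
Since $e$ is nonincreasing, summing over the blocks gives the pathwise inequality
$$\theta Z''\le\frac{1-\varepsilon}2\sum_{j\le j_*}N_j^2+A\theta'^4+C\varepsilon'\theta^4+O(\theta^2)\qquad\text{on }\Omega''.$$

The sum on the right is independent of $Z'$ and $\Omega'$, and
$$E\exp\Big\{\frac{1-\varepsilon}2\sum_{j\le j_*}N_j^2\Big\}=\varepsilon^{-j_*/2}=e^{O(\theta^2)}.$$
Take $\theta=az_n^{1/3}$, and apply Markov's inequality and Lemma 7.1. Letting $\varepsilon,\varepsilon'\to0$, we obtain
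$$\limsup_nz_n^{-4/3}\log P(Z_n>z_n)\le-a+A\kappa^4a^4.$$
The minimum over $a>0$ is $-I_0\kappa^{-4/3}$. Let $\kappa\downarrow\kappa_+$.

Step 2). Next we choose the optimal oscillation. Let $r_*(t)$ be a measurable maximizer in the definition of $e(t)$, with $r_*=0$ for $t\ge1/2\pi$. It is at most $1$, because $\beta(r,t)\le r/2$. By (7.3),
$$a\int_0^\infty\beta(r_*(t),t)dt-\frac12\int_0^\infty r_*(t)^2dt\le Aa^4\qquad(a>0),$$
with equality at $a=1$. Differentiating at $a=1$ shows that $\int\beta(r_*(t),t)dt=4A$ and $\frac12\int r_*^2dt=3A$.

The function $\beta$ is Lipschitz in $r$, uniformly in $t$. So there is a Lipschitz function $r(\cdot)\ge0$, with compact support in $(0,t_*)$, such that
$$\int\beta(r(t),t)dt>4A-\varepsilon,\qquad\frac12\int r(t)^2dt<3A+\varepsilon.$$

Step 3). For the lower bound we may assume that $\kappa_+=\kappa_i>0$. Take $\delta=1$ and consider the event
$$\Omega_*=\Big\{\big|y_j-\sqrt n\,x_i-\tfrac12(-1)^j\theta\,r(j/\theta^2)\big|\le1\ \text{ for }0\le j\le j_*\Big\}.$$
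On this event $|N_j|=\theta r(j/\theta^2)+O(1)\le C\sqrt j$. The two partial derivatives of $B_j(y,y')$ are bounded by $j^{-1/2}|y'-y|$ and $1$. Hence the $i$th term of (7.1) equals
$$\kappa_+\theta\,\beta\big(r(j/\theta^2),j/\theta^2\big)+O(1).$$
The other terms and the remainders sum to $O(\theta+\theta^4/\sqrt n)=o(\theta^3)$. Therefore $Z''>\kappa_+(4A-\varepsilon)\theta^3$ on $\Omega_*$ for large $n$.

The event $\{|y_{j_*}-\sqrt n\,x_i|\le1\}$ has probability at least $cn^{-1/2}$. By Lemma 7.1, $P(Z'<-\varepsilon\theta^3)=o(n^{-1/2})$. So the event
$$\{|y_{j_*}-\sqrt n\,x_i|\le1,\ Z'\ge-\varepsilon\theta^3\}$$
also has probability at least $cn^{-1/2}$. On it, the conditional probability of $\Omega_*$ given the path up to time $t_{n-j_*}$ is at least
$$\prod_{j\le j_*}c\,e^{-(\theta r(j/\theta^2)+C)^2/2}\ge e^{-(3A+\varepsilon)\theta^4}$$
for large $n$. Define $\theta$ by $\{\kappa_+(4A-\varepsilon)-\varepsilon\}\theta^3=z_n$, and let $\varepsilon\to0$. This gives
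$$\liminf_nz_n^{-4/3}\log P(Z_n>z_n)\ge-3A\,(4A\kappa_+)^{-4/3}=-I_0\kappa_+^{-4/3},$$
and the proof is complete. ////

### 7.2. The gains

*Proof of Theorem 3.3:* Here we write $N_k=\sqrt n(X_{t_{k+1}}-X_{t_k})$. By (5.2) and Lemma 5.1, $\gamma>0$, and $\gamma^*$ is continuous on $[0,1)$ and at most $C\tau^{-1/2}$. So $\Psi'$ increases continuously from $0$ to $\frac12\int_0^1\gamma^*dt$.

Step 1). By (4.1),
$$\sqrt n\,\ell_k\ge-\frac n2\int_{t_k}^{t_{k+1}}\gamma^*(t)dt.\tag{7.4}$$
Fix $\varepsilon>0$ and $\theta\ge0$. For $t_k\le1-\varepsilon$, (5.7) and (7.4) give, uniformly in $k$ and $x$,
$$\log E[e^{-\theta\sqrt n\,\ell_k}\mid X_{t_k}=x]=\tfrac12\{\theta\gamma-\log(1+\theta\gamma)\}(t_k,x)+o(1).$$
The main term is increasing in $\gamma$, so it is bounded by its value at $\gamma^*(t_k)$. For the other steps we use (7.4). Letting $\varepsilon\to0$ gives
$$\limsup_nn^{-1}\log E[e^{-\theta n\mathcal E_n}]\le\Psi(\theta).$$
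Markov's inequality yields the upper bound.

Step 2). Choose $\theta$ with $\Psi'(\theta)>y$. Put $\varrho(t)=1/(1+\theta\gamma^*(t))$ for $t<1-\varepsilon$, and $\varrho(t)=1$ afterwards. Let $\tilde P_n$ make the $N_k$ independent and centered normal with variances $\varrho(t_k)$.

Under $\tilde P_n$, the interpolated path $X$ converges in law to a time-changed Brownian motion, which has full support. By (5.7),
$$\mathcal E_n+\frac h2\sum_k\gamma(t_k,X_{t_k})(1-\varrho(t_k))\to0\quad\text{in probability}.$$
Indeed, the martingale part has variance $O(h\log n)$, and the rest has $L^1$ norm $O(\sqrt h\log n)$.

Consider the continuous functional $\frac12\int_0^1\gamma(t,x(t))(1-\varrho(t))dt$ on the continuous paths with $x(0)=0$. Its supremum is $\frac12\int_0^1\gamma^*(1-\varrho)dt$, as one sees by joining piecewise constant near-maximizers of $\gamma(t,\cdot)$. This value tends to $\Psi'(\theta)>y$ as $\varepsilon\to0$. Hence $\liminf_n\tilde P_n(\mathcal E_n<-y)>0$ for small $\varepsilon$.

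By the law of large numbers, in $\tilde P_n$-probability,
$$\frac1n\log\frac{d\tilde P_n}{dP}\to\frac12\int_0^1(\varrho-1-\log\varrho)dt\le\theta\Psi'(\theta)-\Psi(\theta).$$
Therefore
$$\liminf_nn^{-1}\log P(\mathcal E_n<-y)\ge-\{\theta\Psi'(\theta)-\Psi(\theta)\}.$$
Letting $\Psi'(\theta)\downarrow y$ completes the proof. ////
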